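\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\II}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\br}{\mathbf r}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\Qpbar}{\overline{\Q}_p}
\DeclareMathOperator{\GL}{GL}
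\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The big Hirzebruch--Zagier class]{A short construction of the big Hirzebruch--Zagier class and of the twisted adjoint $p$-adic $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of totally real fields. Cauchi, Nicole and Rosso proved that the associated Hirzebruch--Zagier cycles are the moments of a single Iwasawa cohomology class. We deduce this, together with the Euler factors at Iwahori level, from one identity between $2\times2$ matrices, applied to cycles weighted by Haar measure. We also shorten their construction of the twisted adjoint $p$-adic $L$-function of a Hida family, and remove its hypothesis on the residual Galois representation.
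\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Modular symbols give rise to $p$-adic measures because a $p$-adic disc is the disjoint union of its maximal subdiscs. An Euler factor appears because one subdisc of $\Z_p$ contains no unit \cite{MSD}. Special cycles on Shimura varieties obey similar relations, which are usually proved by exhibiting Cartesian squares of Shimura varieties. This is how Cauchi, Nicole and Rosso \cite{CNR} put Hirzebruch--Zagier cycles in $p$-adic families. In this paper we show that, for these cycles, the argument for modular symbols is already enough.

\subsection{Main results}
Let $E/F$ be a quadratic extension of totally real fields, with character $\eta_{E/F}$, and put $d=[F:\Q]$. Let $H\subset G$ be the restrictions of scalars of $\GL_2$ from $\cO_F$ and from $\cO_E$ to $\Z$. Fix an odd prime $p$ unramified in $E$, and let $\Upsilon$ be the set of primes of $F$ above $p$.

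To a multi-index $\br\in\Z_{\ge0}^{\Upsilon}$ and an even Galois-invariant weight $k$ one attaches a level $V_\br$, a lattice $M_k$, and a twisted Hirzebruch--Zagier class $\sZ^k_\br\in H^{2d}(Y_G(V_\br),M_k)$. Write $T_\fp$ for the normalised Hecke operator at $\fp\in\Upsilon$, $e$ for the nearly ordinary projector, $q_\fp$ for the norm of $\fp$, and $k_\fp$ for the sum of the $k_\sigma$ over the embeddings of $F$ that induce $\fp$. These objects are the ones in \cite{CNR}, and are defined in \S\S2--3.

\begin{theorem}\label{A}
There is a class $\sZ_\infty\in eH^{2d}_{\rm Iw}(Y_G(V_\infty),\cO)$ such that, for every such $k$ and every $\br\in\Z_{\ge0}^\Upsilon$,
\[
\mom^k_\br\sZ_\infty=\prod_{\fp\,:\,r_\fp=0}\bigl(1-q_\fp\,p^{k_\fp}\,T_\fp^{-1}\bigr)\cdot\prod_{\fp\in\Upsilon}T_\fp^{-r_\fp}\cdot e\,\sZ^k_\br .
\]
\end{theorem}

The cases $\br\ge\mathbf 1$ and $\br=\mathbf 0$ are the two parts of \cite[Theorem 1.1]{CNR}; the mixed cases are stated there without proof. The equality holds in integral cohomology, torsion included, and the tame level need not be Galois stable.

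The proof rests on two observations. Groups of cycles have no torsion, so a relation between integral cycles can be checked after inverting $p$. Once $p$ is inverted, the cycle attached to $g\in G(\Q_p)$ can be multiplied by the volume of its level group in $H(\Q_p)$. The result behaves like a modular symbol: it depends only on the double coset $H(\Q_p)gV_\br$, it is preserved by traces, and a Hecke operator acts on it by summing over coset representatives.

Our second result contains \cite[Theorem 1.2]{CNR}.

\begin{theorem}\label{B}
Let $\mathbf f$ be a primitive cuspidal Hida family for $F$ with coefficient ring $\II$, as in \S\ref{ss:families}. There is a non-zero element $L_p(\Ad(\mathbf f)\otimes\eta_{E/F})\in\II$ which interpolates the algebraic part of $L(\Ad(f)\otimes\eta_{E/F},1)$ at every arithmetic specialisation $f$ of $\mathbf f$.
\end{theorem}

The interpolation formula is given in Theorem \ref{Bprecise}. In \cite{CNR} the residual Galois representation must have non-solvable image, and the function lies in the fraction field of $\II$.

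\subsection{Relation to previous literature}
The statements above are due to \cite{CNR}, apart from the refinements just mentioned. The tower of levels and the translates of the cycle come from Loeffler's theory of norm relations for spherical pairs \cite{Loe}. The comparison of weights through a congruence with the highest weight vector is the method of Loeffler, Rockwood and Zerbes \cite{LRZ}, and we keep it (Lemma \ref{congruence}).

What we replace is the proof of the norm relations. In \cite[\S\S4.1, 4.3, 5.3]{CNR} it uses the orbits of $H$ on the flag variety of $G$, a closed immersion criterion, Cartesian squares for $\br\ge\mathbf 1$, and further squares indexed by the subsets of $\Upsilon$ for the Euler factor. The general theorem of \cite{Loe} covers the relations for $\br\ge\mathbf 1$, but not the Euler factor. It also assumes Milne's axiom SV5, which fails here; a workaround is indicated in \cite[\S3.1]{Loe}, and is adopted by Krekov \cite{Kre} in his study of intersection numbers of $\sZ_\infty$. We use none of this, and obtain all the relations from a single count (Proposition \ref{norm}). In exchange, our argument is particular to cycle classes and to this pair of groups.

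Volume factors are a familiar way to obtain equivariant maps with rational coefficients; see \cite{LSZ} and the discussion in \cite{CFL}. Vertical relations between the cycles themselves, rather than their classes, are studied for unitary groups in \cite{BBJ}. Shah \cite{Sha} has pointed out that the naive formula for the Hecke action on unweighted cycles is false in general. Lemma \ref{rules} shows that it is true with the weights.

For Theorem \ref{B}, the link between the cycle and the $L$-value is due to Hida \cite{Hi99} and Getz--Goresky \cite{GG}. Normalising periods by a generator in a family goes back to \cite{Kit}. The construction in \cite{CNR} relies on torsion vanishing theorems of Caraiani--Tamiozzo and on results of Dimitrov. We avoid these by localising at primes of characteristic zero, as is done on eigenvarieties \cite{BDJ}. We also evaluate at deep level, so that one Tate integral gives every factor at $p$. Related $p$-adic $L$-functions for imaginary quadratic fields are constructed by Lee \cite{Lee} and Wang \cite{Wan}. The latter also uses the Flicker--Rallis period and multiplicity one at arithmetic points.

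\subsection{Structure of the manuscript}
Section 2 fixes the definitions, and Section 3 proves Theorem \ref{A}; no automorphic input is needed up to that point. Section 4 constructs a linear form on Iwasawa cohomology attached to the base change of $\mathbf f$. Section 5 evaluates it on the big class and proves Theorem \ref{B}.

\section{Preliminaries on levels, local systems and moment maps}

Fix an isomorphism $\CC\cong\Qpbar$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing all conjugates of $E$. Let $\Sigma_F$ and $\Sigma_E$ be the sets of embeddings of $F$ and $E$. Write $x\mapsto\bar x$ for the conjugation of $E/F$, put $\sigma'(x)=\sigma(\bar x)$, and choose $\Phi\subset\Sigma_E$ containing one member of each pair $\{\sigma,\sigma'\}$. We write matrices as $\mat{a_1}{b}{c}{a_2}$, and set
\[
u(x)=\mat1x01,\qquad t(y)=\mat y001 .
\]
Let $\cO_{F,p}=\cO_F\otimes\Z_p$ and $\cO_{E,p}=\cO_E\otimes\Z_p$. Choose $\delta$ with $\cO_{E,p}=\cO_{F,p}\oplus\cO_{F,p}\delta$. Since $p$ is unramified, $\delta-\bar\delta$ is a unit. Let $\varpi_\fp\in\cO_{F,p}$ have component $p$ at $\fp$ and $1$ elsewhere, and put
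\[
p^\br=\prod_\fp\varpi_\fp^{r_\fp},\qquad g_\br=u(\delta)\,t(p^\br).
\]
An integer $r$ also denotes the multi-index $(r,\dots,r)$.

\subsection{Groups and varieties}
The level groups at $p$ are
\[
V_\br=\bigl\{\gamma\in G(\Z_p)\ :\ c\equiv0\bmod p^{\br+\mathbf 1},\ \ a_2\equiv\bar a_1\bmod p^\br\bigr\}.
\]
They all contain the centre $Z_H(\Z_p)$ of $H(\Z_p)$. Fix a neat compact open subgroup $K^p\subset G(\A_f^p)$. For $V\subset V_0$ open, put
\[
\widetilde Y_G=G(\Q)\backslash(\CC\smallsetminus\R)^{\Sigma_E}\times G(\A_f)/K^p,\qquad Y_G(V)=\widetilde Y_G/V .
\]
Define $\widetilde Y_H$ and $Y_H(U)$ likewise, with tame level $K_H^p=K^p\cap H(\A_f^p)$.

By neatness, only scalar matrices in $V_0$ can fix a point of $\widetilde Y_G$. This has the following consequence.

\smallskip
\noindent(F)\quad\emph{If $V'\subset V$ contain the same scalars, the fibre of the covering $Y_G(V')\to Y_G(V)$ above $xV$ consists of the distinct points $x\gamma V'$, for $\gamma\in V/V'$.}
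\smallskip

\noindent The same holds for $Y_H$ and open subgroups of $H(\Q_p)$ contained in a $G(\Q_p)$-conjugate of $V_0$.

\subsection{Representations}
A \emph{weight} is a tuple $k=(k_\sigma)_{\sigma\in\Sigma_E}$ of even integers $\ge0$ with $k_\sigma=k_{\sigma'}$. We also index it by $\Sigma_F$, and put $|k|=\sum_\fp k_\fp$ and $\br\cdot k=\sum_\fp r_\fp k_\fp$.

Let $M_k$ be the $\cO$-module of polynomials in $(X_\sigma,Y_\sigma)_{\sigma\in\Sigma_E}$ that are homogeneous of degree $k_\sigma$ in each pair. An element $\gamma\in G(\Q_p)$ acts on $M_k[1/p]$ by the substitutions $(X_\sigma,Y_\sigma)\mapsto(X_\sigma,Y_\sigma)\sigma(\gamma)$, followed by multiplication by $\prod_{\sigma\in\Sigma_E}\sigma(\det\gamma)^{-k_\sigma/2}$. Scalars act trivially. The highest weight vector is $X^k=\prod_\sigma X_\sigma^{k_\sigma}$, and
\begin{equation}\label{subst}
p^{\br\cdot k}\bigl(u(b)t(p^\br)\bigr)^{-1}\quad\text{is the substitution}\quad Y_\sigma\mapsto\sigma(p^\br)Y_\sigma-\sigma(b)X_\sigma .
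\end{equation}
The group $H(\Q_p)$ fixes the vector
\[
\Delta^k=a_k^{-1}\prod_{\sigma\in\Phi}(X_\sigma Y_{\sigma'}-Y_\sigma X_{\sigma'})^{k_\sigma},\qquad a_k=\prod_{\sigma\in\Phi}\sigma(\delta-\bar\delta)^{k_\sigma}\in\cO^\times .
\]

\begin{lemma}\label{congruence}
The vector $p^{\br\cdot k}g_\br^{-1}\Delta^k$ lies in $M_k$. If $\br=r$, it is congruent to $X^k$ modulo $p^r$.
\end{lemma}

\begin{proof}
The substitution \eqref{subst}, with $b=\delta$, sends $X_\sigma Y_{\sigma'}-Y_\sigma X_{\sigma'}$ to
\[
\sigma(\delta-\bar\delta)X_\sigma X_{\sigma'}+\sigma(p^\br)(X_\sigma Y_{\sigma'}-Y_\sigma X_{\sigma'}).\qedhere
\]
\end{proof}

\subsection{Hecke operators and moment maps}
A $V$-module $M$ on which scalars act trivially defines a local system on $Y_G(V)$, again written $M$. Its stalks consist of symbols $x\otimes m$, with $x\in\widetilde Y_G$ and $m\in M$, subject to $x\gamma\otimes\gamma^{-1}m=x\otimes m$ for $\gamma\in V$. We identify Betti cohomology $H^j$ with Borel--Moore homology $H^{\rm BM}_{4d-j}$. The trace $\pr_*$ to a larger level group is then given on chains by $x\otimes m\mapsto x\otimes m$.

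Let $V=V_\br$. The operator $T_\fp$ is the pullback to the level
\[
V'=V\cap t(\varpi_\fp)Vt(\varpi_\fp)^{-1}=\{\gamma\in V:b\equiv0\bmod\fp\},
\]
followed by $p^{k_\fp}$ times the pushforward along right multiplication by $t(\varpi_\fp)$. Let $b$ run over representatives of $\cO_{E,\fp}/\fp\cO_{E,\fp}$, taken to be $0$ away from $\fp$. The $u(b)$ represent $V/V'$, so (F) gives
\begin{equation}\label{hecke}
T_\fp(x\otimes m)=\sum_b x\gamma_b\otimes p^{k_\fp}\gamma_b^{-1}m,\qquad\gamma_b=u(b)t(\varpi_\fp).
\end{equation}
This formula is integral by \eqref{subst}, and it does not involve $\br$. Hence the $T_\fp$ commute with traces and with each other. Put $T=\prod_\fp T_\fp$ and $e=\lim T^{n!}$. Each $T_\fp$ is invertible on the image of $e$.

Iwasawa cohomology is the limit $H^{2d}_{\rm Iw}(Y_G(V_\infty),\cO)=\varprojlim_nH^{2d}(Y_G(V_n),\cO)$ along traces. Since $k_\sigma=k_{\sigma'}$, the group $V_n$ fixes $X^k$ modulo $p^n$. The \emph{moment} $\mom^k_\br(x)$ of $x=(x_n)_n$ is the element of
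\[
H^{2d}(Y_G(V_\br),M_k)=\varprojlim_nH^{2d}(Y_G(V_\br),M_k/p^n)
\]
whose $n$-th component is $\pr_*(x_n\cup X^k)$ for all $n\ge\max_\fp r_\fp$. The substitution \eqref{subst} fixes $X^k$, so cup product with $X^k$ commutes with the $T_\fp$.

\section{\texorpdfstring{$p$}{p}-adic families of Hirzebruch--Zagier cycles}

With \S5 in mind, we carry along an $\cO$-valued Hecke character $\xi$ of $F$ of finite order. We assume that it is trivial at infinity, unramified at $p$, and trivial on $\det K_H^p$. For Theorem \ref{A}, take $\xi=1$.

\subsection{Cycles at finite level}
For $M=M_k$ or $M_k[1/p]$, put
\[
\Cyc(V,M)=\varinjlim_CH^{\rm BM}_{2d}(C,M),
\]
where $C$ runs over the closed subvarieties of $Y_G(V)$ of pure dimension $d$. Traces and Hecke operators act on these groups, compatibly with the class map to $H^{2d}(Y_G(V),M)$. The singular locus of $C$ has real dimension at most $2d-2$, so $H^{\rm BM}_{2d}(C,M)=H^0(C^{\rm sm},M)$. Therefore
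\begin{equation}\label{inj}
\Cyc(V,M_k)\longrightarrow\Cyc(V,M_k[1/p])\quad\text{is injective.}
\end{equation}

Let $V$ be one of the $V_\br$, and let $g\in G(\Q_p)$. Call a subgroup $U$ \emph{adapted to $g$} if it is open in $H(\Q_p)\cap gVg^{-1}$ and contains $Z_H(\Z_p)$. Then $x\mapsto xg$ is a finite morphism $\iota_g\colon Y_H(U)\to Y_G(V)$, and
\[
x\longmapsto xg\otimes\xi(\det x)^{-1}g^{-1}\Delta^k
\]
is a section of $\iota_g^*M_k[1/p]$. Let $[U,g]_V\in\Cyc(V,M_k[1/p])$ be the pushforward of the fundamental class of $Y_H(U)$ with this coefficient.

\begin{definition}
Put $U_\br=H(\Q_p)\cap g_\br V_\br g_\br^{-1}$ and $Z^k_\br=p^{\br\cdot k}[U_\br,g_\br]_{V_\br}$. By Lemma \ref{congruence}, this cycle lies in $\Cyc(V_\br,M_k)$. Its cohomology class is $\sZ^k_\br$.
\end{definition}

For $\xi=1$ this is the class of \cite[\S5.1]{CNR}, where the pushforward is taken in three steps: along the inclusion of $H$, along $u(\delta)$, and along $t(p^\br)$.

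Normalise the Haar measure on $H(\Q_p)$ by $\vol(U_0)=1$, and put
\[
z_V(g)=\vol(U)\,[U,g]_V\in\Cyc(V,M_k[1/p]).
\]

\begin{lemma}\label{rules}
The cycle $z_V(g)$ does not depend on the adapted subgroup $U$. Moreover:
\begin{enumerate}
\item $\pr_*z_{V_{\br'}}(g)=z_{V_\br}(g)$ for $\br'\ge\br$;
\item $z_V(hg\gamma)=\xi(\det h)\,z_V(g)$ for $h\in H(\Q_p)$ and $\gamma\in V$;
\item $T_\fp\,z_V(g)=p^{k_\fp}\sum_bz_V(g\gamma_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of two adapted subgroups is adapted. If $U'\subset U$ are adapted, then $Y_H(U')\to Y_H(U)$ has degree $[U:U']$ by (F). This gives the independence of $U$, and (1) follows by using the same $U$ on both sides.

In (2), the element $\gamma$ changes neither the map nor the section. Right multiplication by $h$ is an isomorphism $Y_H(hUh^{-1})\to Y_H(U)$ whose composite with $\iota_g$ is $\iota_{hg}$. Since $h$ fixes $\Delta^k$, the two sections differ by the factor $\xi(\det h)$. The volumes agree because $H(\Q_p)$ is unimodular.

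For (3), take $U$ adapted to $g$ and to all the $g\gamma_b$. Each map $x\mapsto xg\gamma_b$ is then defined on $Y_H(U)$. Applying \eqref{hecke} to a chain representing $[U,g]_V$ gives $p^{k_\fp}\sum_b[U,g\gamma_b]_V$.
\end{proof}

\begin{lemma}\label{volume}
We have $Z^k_\br=m_\br\,p^{\br\cdot k}z_{V_\br}(g_\br)$, where $m_\br=\prod_{\fp\,:\,r_\fp>0}q_\fp^{2r_\fp}(1-q_\fp^{-1})$.
\end{lemma}

\begin{proof}
For $h=\mat{a_1}{b}{c}{a_2}\in H(\Q_p)$,
\[
g_\br^{-1}hg_\br=\begin{pmatrix}a_1-c\delta&p^{-\br}\bigl[(b+c\delta\bar\delta)+(a_1-a_2-c(\delta+\bar\delta))\delta\bigr]\\ p^\br c&a_2+c\delta\end{pmatrix}.
\]
So $U_0$ is the Iwahori subgroup of $H(\Z_p)$, and $U_\br\subset U_0$ is defined by
\[
b\equiv-c\delta\bar\delta,\qquad a_1\equiv a_2+c(\delta+\bar\delta)\pmod{p^\br}.
\]
(The condition on the diagonal in $V_\br$ repeats the second congruence.) The Haar measure on $U_0$ is the additive measure on the four entries. Given $c$ and $a_2$, the congruences prescribe one class for $b$ and one unit class for $a_1$. Hence $\vol(U_\br)=m_\br^{-1}$.
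\end{proof}

\subsection{The norm relation and the Euler factor}

\begin{proposition}\label{norm}
Let $\br'$ be obtained from $\br$ by adding $1$ to $r_\fp$. In $\Cyc(V_\br,M_k)$ we have
\[
\pr_*Z^k_{\br'}=\begin{cases}T_\fp\,Z^k_\br&\text{if }r_\fp>0,\\ \bigl(T_\fp-\xi(\varpi_\fp)\,q_\fp\,p^{k_\fp}\bigr)Z^k_\br&\text{if }r_\fp=0.\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{inj} we may invert $p$. Put $z=z_{V_\br}$ and $q=q_\fp$. Write $b=b_0+b_1\delta$, where $b_0$ and $b_1$ run over a set of representatives of $\cO_{F,\fp}/\fp$ containing $-1$. Put $x=p^\br b_0$ and $y=1+p^\br b_1$. If $y$ is a unit, then
\begin{equation}\label{key}
g_\br\gamma_b=\begin{pmatrix}p^{\br'}&x+y\delta\\0&1\end{pmatrix}
=\begin{pmatrix}y&x\\0&1\end{pmatrix}\,g_{\br'}\,\begin{pmatrix}y^{-1}&0\\0&1\end{pmatrix}.
\end{equation}
The outer factors lie in $H(\Z_p)$ and in $V_\br$, so $z(g_\br\gamma_b)=z(g_{\br'})$. This accounts for all $q^2$ values of $b$ if $r_\fp>0$, and for $q^2-q$ of them if $r_\fp=0$. In both cases the number is $m_{\br'}/m_\br$.

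If $r_\fp=0$, there remain the $q$ values with $b_1=-1$. For these, the $\fp$-component of $g_\br\gamma_b$ is $\mat p{b_0}01\in\GL_2(F_\fp)$, whereas that of $g_\br$ lies in $V_\br$. The other components agree, so $z(g_\br\gamma_b)=\xi(\varpi_\fp)z(g_\br)$.

Now insert these values in Lemma \ref{rules}(3), multiply by $m_\br\,p^{\br\cdot k}$, and apply Lemmas \ref{rules}(1) and \ref{volume}.
\end{proof}

\subsection{The big class}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{norm} in weight $0$, the classes $T^{-n}e\sZ^0_n$, for $n\ge1$, are compatible under traces. Let $\sZ_\infty$ be their limit.

The classes $\sZ^k_n$ and $\sZ^0_n\cup X^k$ are pushforwards along the same map, of sections that agree modulo $p^n$ by Lemma \ref{congruence}. So for large $n$, the image of $\mom^k_\br\sZ_\infty$ in $H^{2d}(Y_G(V_\br),M_k/p^n)$ is that of $\pr_*T^{-n}e\sZ^k_n$. Descending from $n$ to $\br$ by Proposition \ref{norm}, we find
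\begin{equation}\label{twisted}
\mom^k_\br\sZ_\infty=\prod_{\fp\,:\,r_\fp=0}\bigl(1-\xi(\varpi_\fp)q_\fp\,p^{k_\fp}T_\fp^{-1}\bigr)\cdot\prod_\fp T_\fp^{-r_\fp}\cdot e\sZ^k_\br
\end{equation}
with coefficients in $M_k/p^n$ for every large $n$, and hence with coefficients in $M_k$.
\end{proof}

\section{Hida theory for a base change family}

\subsection{Families}\label{ss:families}
We recall the setting of \cite[\S\S6.1, 6.3, 7.3]{CNR}; for the theory of these families see \cite{Hi89}. Let $\chi_F$ be an $\cO$-valued Hecke character of $F$ of finite order, trivial at infinity and unramified at $p$. Let $\II$ be a domain that is finite and torsion-free over an irreducible component of $\cO[[\cO_{F,p}^\times]]$. Write $\mathfrak m$ for its maximal ideal and $\kappa\colon\cO_{F,p}^\times\to\II^\times$ for the tautological character.

An \emph{arithmetic point} is an $\cO$-algebra map $P\colon\II\to\Qpbar$ such that
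\[
P(\kappa(y))=\nu(y)\prod_{\sigma\in\Sigma_F}\sigma(y)^{k_\sigma/2}
\]
for a weight $k$ and a character $\nu$ of finite order. These points are countable and Zariski dense. Put $\cO_P=P(\II)$.

A Hida family $\mathbf f$ over $\II$ of tame character $\chi_F$ gives, for each such $P$, a cuspidal representation $\pi_P$ of $H(\A)$, of classical weight $k+2$ and central character $\chi_F$. We use the following properties.
\begin{itemize}
\item Outside a fixed finite set of primes, the Hecke eigenvalues of $\pi_P$ are the values at $P$ of fixed elements of $\II$.
\item For $\fp\in\Upsilon$, $\pi_{P,\fp}$ is the generic constituent of the normalised induction of a pair $(\mu_\fp,\chi_{F,\fp}\mu_\fp^{-1})$. Here $\mu_\fp=\nu$ on $\cO_{F,\fp}^\times$, and $q_\fp p^{k_\fp}\alpha_\fp^2$ is a $p$-adic unit, where $\alpha_\fp=\mu_\fp(p)$.
\end{itemize}
Let $\Pi_P$ be the base change of $\pi_P$ to $E$ \cite{Lan}. It is cuspidal, because a representation induced from the totally real field $E$ is not in the discrete series at infinity. As in \cite{CNR}, we take $\mathbf f$ and its base change to be \emph{primitive}, so that the prime-to-$p$ conductor $\mathfrak c$ of $\Pi_P$ is independent of $P$.

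Put $\xi=\chi_F\eta_{E/F}$. Let $K_1\subset G(\A_f^p)$ be a conjugate, specified in \S\ref{ss:test}, of the newform level $K_1(\mathfrak c)$. Take for $K^p$ a neat open normal subgroup of $K_1$ such that $\xi$ is trivial on $\det K^p_H$.

The finite group $D=K_1/K^p\times\{\pm1\}^{\Sigma_E}$ acts on $\widetilde Y_G$, the second factor by partial complex conjugations. Fix a character $\varepsilon$ of $D$ which is trivial on $K_1$ and takes opposite values on the conjugations at $\sigma$ and $\sigma'$, for every $\sigma$. All operators act covariantly on Borel--Moore homology, and by their transposes on compactly supported cohomology.

\subsection{Control at arithmetic points}
Let $J_r\supset V_r$ be the subgroup of $G(\Z_p)$ defined by $c\equiv0\bmod p^{r+1}$. For $\gamma\in J_r$ put $\langle\gamma\rangle=\mathrm N_{E/F}(a_1/a_2)$. This function is multiplicative modulo $p^{r+1}$, trivial on scalars, and congruent to $1$ modulo $p^r$ on $V_r$.

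For large $r$ we therefore have two kinds of $J_r$-modules:
\begin{itemize}
\item $\II$-modules $N$ of finite cardinality, on which $\gamma$ acts by $\kappa(\langle\gamma\rangle)$;
\item the twist $M_P$ of $M_k\otimes_\cO\cO_P$ by $\nu(\langle\gamma\rangle)$, and its quotients $M_P/p^n$.
\end{itemize}
Formula \eqref{hecke} defines $T$ on their cohomology, with $k=0$ in the first case, and with the $\gamma_b$ acting trivially on the characters. The next lemma is Hida's \cite{Hi93}.

\begin{lemma}\label{hida}
\leavevmode
\begin{enumerate}
\item For each of these modules $M$, the trace $eH^j(Y_G(J_{r+1}),M)\to eH^j(Y_G(J_r),M)$ is bijective.
\item For $r$ large in terms of $n$, the map $\cO_P/p^n\to M_P/p^n$, $1\mapsto X^k$, induces a bijection on $eH^j(Y_G(J_r),-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t(p)^{-1}J_rt(p)\cap J_r=J_{r+1}$, the formula for $T$ also defines a map from level $J_r$ to level $J_{r+1}$. Its composites with the trace, in either order, are $T$. This proves (1).

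The map in (2) is $J_r$-equivariant and commutes with $T$. By \eqref{subst}, each operator $p^{|k|}(u(b)t(p))^{-1}$ maps its cokernel into $p$ times that cokernel. So $T^n$ kills the cohomology of the cokernel.
\end{proof}

For $N$ finite, put $\bH^j(N)=eH^j(Y_G(J_r),N)$ with $r$ large; this is a finite group. For $N$ finitely generated over $\II$, put $\bH^j(N)=\varprojlim_n\bH^j(N/\mathfrak m^nN)$. These functors are $\II$-linear. They send short exact sequences to long exact sequences, by the Artin--Rees lemma and the exactness of inverse limits of finite groups. Lemma \ref{hida} gives, for large $r$,
\begin{equation}\label{classical}
\bH^j(\cO_P)\cong eH^j(Y_G(J_r),M_P).
\end{equation}

For $r$ large in terms of $n$, the group $V_r$ fixes $1\in\II/\mathfrak m^n$. The traces of $x_r\cup1$ to level $J_r$ thus define a map
\begin{equation}\label{toI}
eH^{2d}_{\rm Iw}(Y_G(V_\infty),\cO)\longrightarrow\bH^{2d}(\II).
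\end{equation}
By the definition of the moments, the image of $x$ under \eqref{toI}, $P$ and \eqref{classical} is the trace of $\mom^k_r(x)$ to level $J_r$.

\begin{lemma}\label{line}
Let $r$ be large. In $H^j_c(Y_G(J_r),M_P^\vee\otimes_{\cO_P}\CC)$, consider the generalised eigenspace on which almost all Hecke operators have the eigenvalues of $\Pi_P$. It is zero for $j\ne2d$. For $j=2d$, its nearly ordinary $\varepsilon$-part is a line.
\end{lemma}

\begin{proof}
We use the Eichler--Shimura--Harder theorem \cite{Har}, combined with strong multiplicity one \cite{JS}. It says that this generalised eigenspace in $H^j_c(Y_G(V),M_k^\vee\otimes\CC)$ is zero for $j\neq2d$, and is $\Pi_{P,f}^{K^pV}\otimes\CC[\{\pm1\}^{\Sigma_E}]$ for $j=2d$. We apply it to the kernel $V$ of $\nu(\langle\cdot\rangle)$ in $J_r$. The character $\varepsilon$ picks out a line at infinity, and also a line away from $p$, by the theory of newforms \cite{Cas}.

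Let $w$ be a prime of $E$ above $\fp$, with local norm $\mathrm N$ and residue cardinality $q_w$. In the Kirillov model of $\Pi_{P,w}$, the operator $\sum_bu(b)t(p)$ sends a function $W(y)$ supported on $\cO_w$ to $q_w1_{\cO_w}(y)W(py)$. It is locally nilpotent on the functions that vanish near $0$. The germs at $0$ are spanned by $|y|_w^{1/2}\mu_\fp(\mathrm Ny)$ and, for a principal series, $|y|_w^{1/2}(\chi_{F,\fp}\mu_\fp^{-1})(\mathrm Ny)$ \cite[\S3]{JL}. The second has an eigenvalue of strictly larger valuation than the first, since $\alpha_\fp$ has negative valuation.

It follows that the nearly ordinary part at $p$ is spanned by the product over $w$ of the functions
\begin{equation}\label{ordvector}
|y|_w^{1/2}\,\mu_\fp(\mathrm Ny)\,1_{\cO_w}(y).
\end{equation}
This vector has the unit $T_\fp$-eigenvalue $q_\fp p^{k_\fp}\alpha_\fp^2$. For large $r$, the group $J_r$ acts on it by $\nu(\langle\cdot\rangle)$.
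\end{proof}

Let $\mathbb T$ be the polynomial ring over $\II$ in the spherical Hecke operators of $G$ outside a fixed large finite set of primes. The eigenvalues of $\Pi_P$ are fixed polynomials in those of $\pi_P$. They are therefore given by $P\circ\lambda$, for a single $\II$-algebra map $\lambda\colon\mathbb T\to\II$. Let $\bM$ be the largest quotient of $\bH^{2d}(\II)$ on which $\mathbb T$ acts by $\lambda$ and $D$ acts by $\varepsilon$.

\begin{proposition}\label{control}
For every arithmetic point $P$, Poincar\'e duality identifies $\bM\otimes_P\Qpbar$ with the dual of the line in Lemma \ref{line}. There is an $\II$-linear form $\ell\colon\bM\to\II$ such that $P\circ\ell\ne0$ for all such $P$.
\end{proposition}

\begin{proof}
We make two inductions on the Krull dimension of a finitely generated $\II$-module $N$. In both, the long exact sequence reduces us to $N=\II/\mathfrak q$ with $\mathfrak q$ prime. For $x\notin\mathfrak q$, it then gives an injection
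\begin{equation}\label{devissage}
\bH^j(N)/x\bH^j(N)\hookrightarrow\bH^j(N/xN).
\end{equation}

First, $\bH^j(N)$ is finitely generated. This is clear if $\mathfrak q=\mathfrak m$. Otherwise, take $x\in\mathfrak m\smallsetminus\mathfrak q$ in \eqref{devissage} and apply Nakayama's lemma for profinite modules.

Second, let $\wp=\ker P$ and $\mathfrak n=\ker(P\circ\lambda)\subset\mathbb T$. We claim that $\bH^j(N)_{\mathfrak n}=0$ for $j\ne2d$. This is clear if $\mathfrak q\not\subset\wp$. If $\mathfrak q=\wp$, it follows from \eqref{classical}, Poincar\'e duality and Lemma \ref{line}. Otherwise, take $x\in\wp\smallsetminus\mathfrak q$ in \eqref{devissage} and apply Nakayama's lemma.

The functor $\bH^{2d}(-)_{\mathfrak n}$ is therefore exact, so $\bH^{2d}(\II)_{\mathfrak n}/\wp=\bH^{2d}(\cO_P)_{\mathfrak n}$. Reducing modulo $\mathfrak n$ and taking $\varepsilon$-parts gives the first assertion.

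In particular, $\bM_\wp$ is cyclic. The support of $\bM$ is closed and contains all arithmetic points, so it is all of $\operatorname{Spec}\II$. Hence $\bM_\wp$ is free of rank one. The forms $\ell$ with $P\circ\ell=0$ thus make up a proper closed subgroup of the compact group $\operatorname{Hom}_\II(\bM,\II)$. The quotient is torsion-free, so this subgroup has infinite index and empty interior. There are countably many $P$, and Baire's theorem provides $\ell$.
\end{proof}

\section{Twisted adjoint \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

\subsection{Test vectors and periods}\label{ss:test}
By weak approximation, choose $\vartheta\in E$ with $\bar\vartheta=-\vartheta$ which is a unit at $p$ and is positive at the places in $\Phi$. Let $\psi(x)=\psi_\Q(\operatorname{tr}_{E/\Q}(\vartheta x))$, where $\psi_\Q$ is the character of $\A/\Q$ equal to $\exp(2\pi ix)$ on $\R$. Then $\psi$ is trivial on $E+\A_F$.

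For each finite place $v$ of $F$, choose a uniformiser $\varpi_v$ and a basis $1,\delta_v$ of $\cO_{E,v}$ over $\cO_v$. Above $p$ we keep the earlier choices. Let $y_v\cO_v$ be the largest fractional ideal on which $y\mapsto\psi(y\delta_v)$ is trivial. Then $y_v\cO_{E,v}$ is the largest one on which $\psi$ is trivial. We can take $y_v=1$ for $v\mid p$ and for almost all $v$.

Let $c_v$ be the conductor exponent of $\xi_v$, and put
\[
g^p=\prod_{v\,:\,c_v>0}u(\varpi_v^{-c_v}\delta_v),\qquad K_1=g^pK_1(\mathfrak c)(g^p)^{-1}.
\]
The pair $(g^p,\xi)$ plays the part of the twist by a character $\theta$ of $E$ in \cite{GG,CNR}.

Fix $P$, and let $\lambda_P(\mathfrak a)$ be the Hecke eigenvalues of the newform of $\Pi_P$, extended by zero to non-integral ideals. Choose local $\psi$-Whittaker functions for $\Pi_P$ as follows.
\begin{itemize}
\item At finite $v\nmid p$, take the new vector, scaled so that $W_v(t(y_vy))=\lambda_P(y\cO_E)|y|_v^2$ for $y\in F_v^\times$.
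\item At $\fp\mid p$, take the vector \eqref{ordvector}. Then $W_\fp(t(y))=|y|_\fp\,\mu_\fp(y)^2\,1_{\cO_\fp}(y)$ for $y\in F_\fp^\times$.
\item At $\sigma\in\Sigma_E$, let $W_\sigma(t(y))$ be $|\sigma(\vartheta)y|^{k_\sigma/2+1}\exp(-2\pi|\sigma(\vartheta)y|)$ for $y>0$, and $0$ for $y<0$.
\end{itemize}
Let $\varphi_P\in\Pi_P$ be the right translate by $g^p$ of the cusp form with Whittaker function $\prod W_v$.

For $z=x+iy$ in the product of upper half planes and $g\in G(\A_f)$, put
\[
\phi(z,g)=\varphi_P(u(x)t(y)g)\prod_{\sigma\in\Sigma_E}y_\sigma^{-k_\sigma/2-1}.
\]
This function is holomorphic in $z_\sigma$ and antiholomorphic in $z_{\sigma'}$, for $\sigma\in\Phi$. Its Eichler--Shimura form is
\[
\omega=\phi(z,g)\,\mathrm{ev}_z\bigwedge_{\sigma\in\Phi}(dz_\sigma\wedge d\bar z_{\sigma'}).
\]
Here $\mathrm{ev}_z$ sends $(z,g)\otimes m$ to the value of $g_pm$ at $(X_\sigma,Y_\sigma,X_{\sigma'},Y_{\sigma'})=(1,-z_\sigma,1,-\bar z_{\sigma'})$, where $g_p$ is the $p$-component of $g$. The form $\omega$ is rapidly decreasing. It therefore defines a compactly supported class, whose pairing with our cycles is given by integration \cite[\S5]{Bor}. The line in Lemma \ref{line} is spanned by
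\[
\omega_P=\sum_{\tau\in\{\pm1\}^{\Sigma_E}}\varepsilon(\tau)\,\tau^*\omega .
\]

\begin{definition}\label{defLp}
Fix $\ell$ as in Proposition \ref{control}. The \emph{period} $\Omega_P\in\CC^\times$ is defined by the equality $P\circ\ell=\langle\omega_P/\Omega_P,-\rangle$ of linear forms on the line $\bM\otimes_P\Qpbar$. With $\sZ_\infty$ the big class for $\xi=\chi_F\eta_{E/F}$, mapped to $\bM$ by \eqref{toI}, we set
\[
L_p(\Ad(\mathbf f)\otimes\eta_{E/F})=\ell(\sZ_\infty)\in\II .
\]
\end{definition}

The class $\omega_P/\Omega_P$ is rational over $\cO_P[1/p]$. So $\Omega_P$ is the cohomological $\varepsilon$-period of $\Pi_P$, normalised as in \cite{CNR} by one choice for the whole family.

\subsection{Rankin--Selberg integrals}
Let $\varphi\in\Pi_P$ be fixed by $\mathrm{SO}_2(\R)^d\subset H(\R)$, and let $W$ be its Whittaker function. Put
\[
\mathcal P(\varphi)=\int_{Z_H(\A)H(\Q)\backslash H(\A)}\varphi(h)\xi(\det h)^{-1}dh,\qquad
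I(\varphi,s)=\int_{\A_F^\times}W(t(y))\xi(y)^{-1}|y|^{s-1}d^\times y .
\]
Here $dh$ has total mass $1$. The measure $d^\times y$ is $dy/|y|$ at the real places and gives each $\cO_v^\times$ volume $1$. We use the formula of Asai and Flicker \cite{Asa,Fli}, in the explicit form of \cite[Proposition 3.2]{Zha}:
\begin{equation}\label{flicker}
\Res_{s=1}I(\varphi,s)=\vol(F^\times\backslash\A_F^1)\,\mathcal P(\varphi)=\sqrt{D_F}\cdot\Res_{s=1}\zeta_F(s)\cdot\mathcal P(\varphi),
\end{equation}
where $D_F$ is the discriminant of $F$. It is obtained by unfolding an Eisenstein series on $H$, whose residue at $s=1$ is constant.

Let $\cS$ be the set of primes of $F$ that lie below $\mathfrak c$ or ramify in $E$. For $v\in\cS$, put $B_v=1$ if $\xi_v$ is ramified, and otherwise let
\[
B_v=\sum_{n\ge0}\xi(\varpi_v)^{-n}\lambda_P(\varpi_v^n\cO_E)\,q_v^{-2n}
\]
be the local factor of the Asai series. The value to be interpolated is
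\[
L^*(P)=\prod_{\sigma\in\Sigma_F}\frac{\Gamma(k_\sigma+2)}{\pi(2\pi)^{k_\sigma+2}}\cdot\prod_{v\in\cS}B_v\cdot L^{\cS\cup\Upsilon}(\Ad(\pi_P)\otimes\eta_{E/F},1),
\]
where the superscript indicates omitted Euler factors. At $\fp\mid p$, let $\rho_\fp=\mu_\fp^2\xi_\fp^{-1}$ have conductor $\fp^c$, and put
\[
\mathcal E_\fp(P)=\begin{cases}\dfrac{1-\rho_\fp(p)^{-1}}{1-\rho_\fp(p)q_\fp^{-1}}&\text{if }c=0,\\[3mm]
\rho_\fp(p)^{-c}\displaystyle\sum_{y\in(\cO_\fp/\fp^c)^\times}\rho_\fp(y)\,\psi(p^{-c}y\delta_\fp)&\text{if }c>0.\end{cases}
\]

\begin{lemma}\label{nonzero}
The numbers $\mathcal E_\fp(P)$ and $L^*(P)$ are finite and non-zero.
\end{lemma}

\begin{proof}
The Satake parameters of a generic unitary representation of $\GL_2$, over a local field with residue cardinality $q$, have absolute value less than $q^{1/2}$. In particular $|\rho_\fp(p)|<q_\fp$. Also $\rho_\fp(p)\ne1$, because it is not a $p$-adic unit. Since Gauss sums do not vanish, this deals with $\mathcal E_\fp(P)$.

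Let $v\in\cS$ with $\xi_v$ unramified. If $v$ lies below $\mathfrak c$, then $B_v$ is a convergent geometric series. Otherwise $v$ ramifies in $E$, and $\Pi_{P,v}$ has Satake parameters $z_1,z_2$ with $|z_1z_2|=1$. In that case
\[
B_v=\frac{1+z_1z_2X}{(1-z_1^2X)(1-z_2^2X)},\qquad X=\xi(\varpi_v)^{-1}q_v^{-1},
\]
which is finite and non-zero. Finally, for partial $L$-functions,
\[
L(\Pi_P\times\Pi_P^\vee,s)=L(\pi_P\times\pi_P^\vee,s)\,L(\eta_{E/F},s)\,L(\Ad(\pi_P)\otimes\eta_{E/F},s).
\]
Both Rankin--Selberg functions have a simple pole at $s=1$ \cite{JS}, and $L(\eta_{E/F},1)\neq0$.
\end{proof}

\subsection{The interpolation formula}
Let $A$ be the volume of $Y_H(U_0)$ for the measure $\prod dx\,dy/y^2$. For finite $v\nmid p$, put
\[
\mathfrak g_v=\int_{y_v\cO_v^\times}\psi(y\varpi_v^{-c_v}\delta_v)\,\xi(y)^{-1}d^\times y .
\]
This is $\xi(y_v)^{-1}$ if $c_v=0$, and a non-zero multiple of a Gauss sum otherwise. The constant
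\[
C=\frac{(-i\pi)^dA}{\sqrt{D_F}\,\zeta_F(2)}\prod_{v\nmid p\infty}\mathfrak g_v\prod_{v\in\cS\cup\Upsilon}(1+q_v^{-1})^{-1}
\]
is non-zero and independent of $P$. It is algebraic by Siegel's formula for $A$.

\begin{theorem}\label{Bprecise}
For every arithmetic point $P$, of weight $k$,
\[
P\bigl(L_p(\Ad(\mathbf f)\otimes\eta_{E/F})\bigr)=C\cdot\frac{i^{|k|}}{a_k}\cdot\prod_{\fp\in\Upsilon}\mathcal E_\fp(P)\cdot\frac{L^*(P)}{\Omega_P}\ \ne\ 0 .
\]
\end{theorem}

\begin{proof}
Take $r$ large. By Definition \ref{defLp} and the sentence after \eqref{toI}, the left side is $\Omega_P^{-1}\langle\omega_P,\mom^k_r\sZ_\infty\rangle$. The $T_\fp$-eigenvalue of $\omega_P$ is $q_\fp p^{k_\fp}\alpha_\fp^2$. So \eqref{twisted} and Lemma \ref{volume} give
\begin{equation}\label{step1}
\langle\omega_P,\mom^k_r\sZ_\infty\rangle=\prod_\fp\bigl(q_\fp^r\alpha_\fp^{-2r}(1-q_\fp^{-1})\bigr)\cdot\langle\omega_P,z_{V_r}(g_r)\rangle .
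\end{equation}

If $\tau_\sigma\ne\tau_{\sigma'}$ for some $\sigma$, then $\tau^*\omega$ restricts to zero on $Y_H$, because of its type. Each of the other $2^d$ elements $\tau$ preserves $Y_H$ and the coefficient section, and multiplies the orientation by $\varepsilon(\tau)$. On $Y_H$, the form $\mathrm{ev}_z$ takes the value $a_k^{-1}\prod(2iy_\sigma)^{k_\sigma}$ on $xg_r\otimes g_r^{-1}\Delta^k$, and $dz\wedge d\bar z=-2i\,dx\wedge dy$. Hence
\begin{equation}\label{step2}
\langle\omega_P,z_{V_r}(g_r)\rangle=(-4i)^d(2i)^{|k|}a_k^{-1}A\cdot\mathcal P(g_r\varphi_P).
\end{equation}

It remains to compute the local factors $I_v(s)$ of $I(g_r\varphi_P,s)$. We drop the factors $|y_v|^{s-1}$, which do not affect the residue.

\emph{Real places.} Here $I_\sigma(1)=\int_0^\infty y^{k_\sigma+2}\exp(-4\pi y)\,d^\times y=(4\pi)^{-k_\sigma-2}\Gamma(k_\sigma+2)$.

\emph{Finite places outside $\cS\cup\Upsilon$.} Let $\alpha,\beta$ be the Satake parameters of $\pi_{P,v}$. Put $s_n(\alpha,\beta)=\sum_{j=0}^n\alpha^j\beta^{n-j}$ and $X=\xi(\varpi_v)^{-1}q_v^{-s}$. Then $I_v(s)/\mathfrak g_v$ is $\sum_ns_n(\alpha,\beta)^2X^n$ if $v$ splits, and $\sum_ns_n(\alpha^2,\beta^2)X^n$ if $v$ is inert. Since $\xi(\varpi_v)=\eta_{E/F}(\varpi_v)\alpha\beta$, both series equal
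\[
(1+q_v^{-s})\,L_v(\Ad(\pi_P)\otimes\eta_{E/F},s).
\]

\emph{Places in $\cS$.} Here $I_v(1)=\mathfrak g_vB_v$. This is immediate if $c_v=0$. If $c_v>0$, the translate by $g^p$ inserts the character $\psi(y\varpi_v^{-c_v}\delta_v)$, and the Gauss integral over $y_v\varpi_v^n\cO_v^\times$ vanishes for $n>0$.

\emph{Places above $p$.} We have $t(y)g_r=u(y\delta)t(p^ry)$. If $dy$ gives $\cO_\fp$ volume $1$, it follows that
\[
q_\fp^r\alpha_\fp^{-2r}(1-q_\fp^{-1})\,I_\fp(1)=\int_{p^{-r}\cO_\fp}\psi(y\delta_\fp)\rho_\fp(y)\,dy=\mathcal E_\fp(P).
\]
Indeed, if $c>0$, only $p^{-c}\cO_\fp^\times$ contributes. If $c=0$, then $\cO_\fp$ contributes $(1-q_\fp^{-1})/(1-\rho_\fp(p)q_\fp^{-1})$, the set $p^{-1}\cO_\fp^\times$ contributes $-\rho_\fp(p)^{-1}$, and the rest contributes nothing.

The product of $1+q_v^{-s}$ over all finite $v$ is $\zeta_F(s)/\zeta_F(2s)$, so the residue of $\zeta_F$ cancels in \eqref{flicker}. Substituting in \eqref{step2} and \eqref{step1} gives the formula, and Lemma \ref{nonzero} gives the non-vanishing. This also proves Theorem \ref{B}.
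\end{proof}

\begin{remark}
Suppose that $\chi_F(\varpi_\fp)=1$, as in \cite[\S7.3]{CNR}. Abbreviate $\eta=\eta_{E/F}(\varpi_\fp)$ and $L_\fp=L_\fp(\Ad(\pi_P)\otimes\eta_{E/F},1)$. Then
\[
\mathcal E_\fp(P)=\begin{cases}(1-\eta\alpha_\fp^{-2})(1-\eta q_\fp^{-1})(1-\eta\alpha_\fp^{-2}q_\fp^{-1})\,L_\fp&\text{if $\pi_{P,\fp}$ is unramified,}\\
(1-\eta\alpha_\fp^{-2})\,L_\fp&\text{if $\pi_{P,\fp}$ is Steinberg.}\end{cases}
\]
These are the factors found there. If $c>0$, then $\mathcal E_\fp(P)$ is a Gauss sum times $(\eta p^{k_\fp})^cq_\fp^c$, divided by the $c$-th power of the $T_\fp$-eigenvalue. The non-zero rational number $(\eta p^{k_\fp})^c$ is not displayed in \cite{CNR}; here it comes from $\xi$ and from the factor $p^{\br\cdot k}$ in $Z^k_\br$. The remaining elementary constants and the omitted tame Euler factors depend on the normalisation of $\omega_P$ and on the tame twist, and we have not matched them term by term. Our formula also allows different local types at different primes above $p$.
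\end{remark}

\end{document}
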